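\documentclass[11pt]{article}
\usepackage[parfill]{parskip}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SFR}{\mathcal{P}_{\texttt{SFR}}}
\newcommand{\Obj}[1]{\mathbf{OBJ}[#1]}
\newcommand{\Cost}[1]{\mathbf{COST}[#1]}
\newcommand{\SOL}{\texttt{SOL}}
\newcommand{\OPT}{\texttt{OPT}}

\title{Facility Location with Mobility Data:\\
A Short Analysis of the 2-Chance Greedy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the 2-location facility location problem, an individual may be served
from either her home or her workplace. Candogan and Feng bound the
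approximation ratio of their 2-Chance Greedy Algorithm by the value of any
member of a family of quadratic programs, and obtain the ratio $2.497$ by
solving one member numerically. We give a short, self-contained proof of
their theorem for its entire range of parameters. The main step is a
dimension count: in a smallest counterexample, the non-monotonicity that
complicates the original analysis cannot occur. The same step lets us
replace the numerical computation with one elementary integral, which gives
the tight ratio $(2+2\sqrt7)/3<2.431$.
\end{abstract}

\section{Introduction}

A commuter can visit a store near her home or near her office, and a firm
that knows both addresses can place its stores accordingly. \citet{CF-23}
model this decision as the \emph{2-location facility location problem
(2-LFLP)}. They show that the classical greedy algorithm of
\citet{JMMSV-03} loses a logarithmic factor in this model. Their remedy,
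the \emph{2-Chance Greedy Algorithm}, lets an individual who is already
served at one location keep contributing to facilities near the other.

The algorithm is simple, but its analysis is long and ends with the
numerical solution of a non-convex program. The purpose of this paper is to
provide an analysis that can be checked by hand.

\subsection{Our contributions and techniques}

The algorithm has a discount factor $\gamma$ and an opening cost scalar
$\eta$. Its guarantee is expressed through the \emph{strongly
factor-revealing quadratic programs} $\SFR(n,\gamma,\eta)$, which we recall
in Section~\ref{sec:analysis}.

\begin{quote}
\emph{\textbf{(Main Result)} We give a short proof of the theorem of
Candogan and Feng that the value of $\SFR(n,\gamma,\eta)$ bounds the
approximation ratio, for all $n$, $\gamma\in[0,1]$ and
$\eta\in[1,1+\gamma]$. For $\gamma=1$ and $\eta=2$, we prove without a
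computer that the ratio is $(2+2\sqrt7)/3\approx2.4305$.}
\end{quote}

The second statement implies their guarantee of $2.497$, and closes the gap
to their numerical lower bound of $2.428$.

\paragraph{The original analysis.}
Consider the individuals served by one facility of an optimal solution.
They can be ordered by their candidate costs in the algorithm, or by the
times at which they are connected through the location nearer to that
facility. With one location per individual the two orders agree, but with
two they need not. \citet{CF-23} handle the disagreement by
\emph{solution-dependent batching}. After a preprocessing lemma, they select
pivots, average over a partition induced by the pivots, split the rows of
the resulting array repeatedly (in general passing to a limit), and average
a second time.\footnote{The splitting step (Step~4.a in their appendix)
duplicates a row of the array $\alpha(a,b)$. As far as we can see, this
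preserves constraint (SFR.i) only if the row is constant. Our proof has no
such step, and establishes the theorem exactly as they state it.}

\paragraph{Sorting by a dimension count.}
We show that the disagreement can be removed. Give each individual a real
weight and hold her other data fixed. The opening constraints are then
linear in the weights, and there is one per individual. If the two orders
disagree on a pair, one of these constraints implies another. There are then
more weights than relevant constraints, so some weight can be driven to zero
at no loss. Hence a smallest counterexample is sorted in both orders
(Lemma~\ref{lem:sort}). From there, a single averaging step gives the
theorem, and a single integral gives the constant.

\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:alg} recall the model and the
algorithm. Section~\ref{sec:analysis} proves both upper bounds in full, and
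Section~\ref{sec:conclusion} concludes. The matching example, which the
upper bounds do not use, is in Appendix~\ref{apx:tight}.

\subsection{Further related work}

The closest work is \citet{CF-23}, and we know of no other proof of their
theorem. The model, the algorithm and the program $\SFR$ are theirs. So is
the substance of our Lemma~\ref{lem:star}, which we reprove in condensed
form. That lemma follows the dual-fitting method of \citet{JMMSV-03}, who
also bound their factor-revealing program by explicit multipliers, as we do
in Section~\ref{sec:constant}.

Strongly factor-revealing programs, and batching as a way to derive them,
are due to \citet{MY-11}. \citet{FMMP-15} develop a related method for
facility location. \citet{BL-19} remove minima from the factor-revealing
program of another facility location variant, by a different reduction.
The dimension count in Lemma~\ref{lem:sort} is the standard argument for the
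sparsity of basic solutions of linear programs
\citep[see, e.g.,][]{LRS-11}. Our contribution is to observe that here it
forces monotonicity.

\section{Preliminaries}
\label{sec:prelim}

An instance of the 2-LFLP consists of a finite metric space $(V,d)$ and an
opening cost $f_i\ge0$ for each $i\in V$. For each \emph{edge}
$e=(e_H,e_W)\in E=V^2$, it also specifies the number $\tau_e\ge0$ of
individuals with home $e_H$ and workplace $e_W$; not all $\tau_e$ are zero.
Write $d(e,i)=\min\{d(e_H,i),d(e_W,i)\}$. Opening a nonempty set
$\SOL\subseteq V$ costs
\[
 \Cost{\SOL}=\sum_{i\in\SOL}f_i+\sum_{e\in E}\tau_e\min_{i\in\SOL}d(e,i).
\]
We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. The value of a
maximization program $\mathcal P$, possibly infinite, is $\Obj{\mathcal P}$.

\paragraph{Approximation.}
Let $\OPT$ be a set of minimum cost. An algorithm is a
\emph{$\Gamma$-approximation} if its output costs at most
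$\Gamma\cdot\Cost{\OPT}$ on every instance. Its \emph{approximation ratio}
is the infimum of such $\Gamma$.

\section{The 2-Chance Greedy Algorithm}
\label{sec:alg}

Throughout, fix $\gamma\in[0,1]$ and $\eta\in[1,1+\gamma]$, and let
\[
 \lambda=\frac{1+\gamma}{\eta},\qquad\text{so that}\qquad
 1\le\lambda\le\frac2\eta .
\]

\paragraph{Description of the algorithm.}
Each edge $e$ has two \emph{sides}, located at $e_H$ and $e_W$. A side is
\emph{free} until it is connected to a facility, and connections are
permanent. An edge is \emph{unconnected}, \emph{partially connected} or
\emph{fully connected} if it has two, one or no free sides, respectively.
Its \emph{candidate cost} $\alpha_e$ is the time of its first connection.

Initially all sides are free and no facility is open. Time $t$ increases
from $0$. At time $t$, each individual on edge $e$ \emph{offers} to each
unopened facility $i$ the amount
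\[
 \begin{cases}
 (t-d(e,i))^+ & \text{if $e$ is unconnected},\\
 (\gamma\alpha_e-d(x,i))^+ & \text{if $e$ is partially connected, with its free side at $x$},\\
 0 & \text{if $e$ is fully connected}.
 \end{cases}
\]
The following events are processed as they occur, one at a time and with
ties broken arbitrarily.

\begin{quote}
\textbf{Event (a):} $t=d(e,i)$ for an unconnected edge $e$ and an open
facility $i$. Connect to $i$ each side of $e$ at distance $t$ from $i$.

\textbf{Event (b):} the total offer to an unopened facility $i$ equals
$\eta f_i$. Open $i$. Connect to it the free side of each partially
connected edge $e$, if that side is within distance $\gamma\alpha_e$ of $i$.
Then, for each unconnected edge, connect to $i$ all of its sides within
distance $t$ of $i$.
\end{quote}

Time stops when no edge is unconnected, and the set $\SOL$ of open
facilities is returned. There are at most $|E|+|V|$ events and the offers
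are piecewise linear, so the algorithm runs in polynomial time. Offers are
continuous between events and can only drop at an event. Thus the total
offer to an unopened facility $i$ never exceeds $\eta f_i$.

\begin{observation}
\label{ob:free}
If a side of $e$, located at $x$, is still free just after the event that
opens $i$, then $\gamma\alpha_e\le d(x,i)$.
\end{observation}

\begin{proof}
If $e$ is still unconnected, then the current time is less than $d(e,i)$,
and Event~(a) ensures $\alpha_e\le d(e,i)\le d(x,i)$. Otherwise, Event~(b)
found that $d(x,i)$ exceeds $\gamma\alpha_e$, or that it exceeds
$t=\alpha_e$.
\end{proof}

\section{Obtaining the Approximation Ratio via Sorted Stars}
\label{sec:analysis}

The program $\SFR(n,\gamma,\eta)$ has nonnegative variables $f$ and
$q(a,b)$, $\alpha(a,b)$, $c(a,b)$, $d(a,b)$. All index pairs range over
$1\le b\le a\le n$. It maximizes
\[
 \sum_{a,b}q(a,b)\bigl(\lambda\,\alpha(a,b)-(\lambda-1)\,c(a,b)\bigr)
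\]
subject to
\begin{align}
 &\alpha(a,b)\le\alpha(a',b') && b<b', \tag{SFR.i}\\
 &\gamma\alpha(a',b')\le c(a,b)+d(a,b)+d(a',b') && a<a', \tag{SFR.ii}\\
 &\sum_{a'>a,\ b'\le a}q(a',b')\bigl(\gamma\alpha(a',b')-d(a',b')\bigr)^+
   \notag\\
 &\quad+\sum_{a'>a,\ b'>a}q(a',b')\bigl(\gamma\alpha(a,a)-d(a',b')\bigr)^+
   \le\eta f && a\in[n-1], \tag{SFR.iii}\\
 &d(a,b)\le\alpha(a,b), \tag{SFR.iv}\\
 &c(a,b)\le\alpha(a,b), \tag{SFR.v}\\
 &f+\sum\nolimits_{a,b}q(a,b)\,d(a,b)\le1, \tag{SFR.vi}\\
 &\sum\nolimits_{a\ge b}q(a,b)=1 && b\in[n]. \tag{SFR.vii}
\end{align}

\begin{theorem}[\citealp{CF-23}, Theorem 4.1]
\label{thm:main}
For every $\gamma\in[0,1]$ and $\eta\in[1,1+\gamma]$, the 2-Chance Greedy
Algorithm has approximation ratio at most
$\inf_{n\ge1}\Obj{\SFR(n,\gamma,\eta)}$.
\end{theorem}

Candogan and Feng obtain $2.497$ by evaluating $\SFR(25,1,2)$ with a solver.
We bypass that computation by proving a better bound directly.

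\begin{proposition}
\label{prop:constant}
For $\gamma=1$ and $\eta=2$, the approximation ratio is at most
$\rho=(2+2\sqrt7)/3<2.431$.
\end{proposition}

\begin{proposition}
\label{prop:tight}
For $\gamma=1$ and $\eta=2$, the approximation ratio is at least $\rho$.
\end{proposition}

Section~\ref{sec:star} turns a bad instance into a system of inequalities
that we call a star, and Section~\ref{sec:sort} sorts the star.
Sections~\ref{sec:batch} and~\ref{sec:constant} then prove
Theorem~\ref{thm:main} and Proposition~\ref{prop:constant}, independently of
each other.

\subsection{Construction of a star}
\label{sec:star}

\begin{definition}
A \emph{star} consists of a number $f\ge0$ and a finite set of
\emph{members}. Member $j$ has a weight $q_j\ge0$, numbers
$\alpha_j,c_j,d_j\ge0$ and a time $\chi_j\in[0,\infty]$, such that
\begin{align}
 &\gamma\alpha_k\le c_j+d_j+d_k && \text{whenever }\chi_j<\chi_k,\tag{S.i}\\
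 &B_j(q):=\sum_{k:\,\chi_k\ge\chi_j}
   q_k\bigl(\gamma\min\{\alpha_j,\alpha_k\}-d_k\bigr)^+\le\eta f
   && \text{for all }j,\tag{S.ii}\\
 &c_j\le\alpha_j && \text{for all }j.\tag{S.iii}
\end{align}
The \emph{charge} of $j$ is $\mu_j=\lambda\alpha_j-(\lambda-1)c_j$. The star
\emph{violates} a number $\Gamma>0$ if
\[
 \sum\nolimits_j q_j\mu_j>\Gamma\Bigl(f+\sum\nolimits_j q_jd_j\Bigr).
\]
\end{definition}

Note that $\alpha_j\le\mu_j\le\lambda\alpha_j$. The constraints and the
violation are preserved if we multiply $(f,q)$, or $(f,\alpha,c,d)$, by a
positive constant.

\begin{lemma}
\label{lem:star}
If the algorithm is not a $\Gamma$-approximation, then some star violates
$\Gamma$.
\end{lemma}

\begin{proof}
Take an instance with $\Cost{\SOL}>\Gamma\cdot\Cost{\OPT}$. At termination,
let $c_e$ be the largest distance from a connected side of $e$ to the
facility of that side. The connection rules give $c_e\le\alpha_e$. Put
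$\mu_e=\lambda\alpha_e-(\lambda-1)c_e$.

\emph{Step 1: the charges cover the cost.}
The cost of an open facility is $1/\eta$ times the total offer it received
on opening, and every edge with a positive offer was then connected to it.
Let each individual pay $1/\eta$ times these accepted offers, plus her
connection cost. Her first connection is to a facility $i$ with
$s:=d(e,i)\le\alpha_e$. If no later event connects her again, she pays at
most
\[
 (\alpha_e-s)/\eta+s\le\alpha_e\le\mu_e .
\]
Otherwise her other side is connected later, at some distance
$s'\le\gamma\alpha_e$. Then $c_e=\max\{s,s'\}$, and she pays at most
\begin{align*}
 \frac{(\alpha_e-s)+(\gamma\alpha_e-s')}{\eta}+\min\{s,s'\}
 &=\lambda\alpha_e-\frac{c_e}{\eta}+\Bigl(1-\frac1\eta\Bigr)\min\{s,s'\}\\
 &\le\lambda\alpha_e-\Bigl(\frac2\eta-1\Bigr)c_e\ \le\ \mu_e .
\end{align*}
Hence $\sum_e\tau_e\mu_e\ge\Cost{\SOL}>\Gamma\cdot\Cost{\OPT}$. Assign each
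edge to a nearest facility of $\OPT$. For some $i\in\OPT$, the set $J$ of
edges assigned to $i$ satisfies
\[
 \sum_{j\in J}\tau_j\mu_j>\Gamma\Bigl(f_i+\sum_{j\in J}\tau_j\,d(j,i)\Bigr).
\]

\emph{Step 2: these edges form a star.}
Set $f=f_i$, $q_j=\tau_j$ and $d_j=d(j,i)$. For each $j\in J$, choose a
\emph{near side}, whose location $x_j$ has $d(x_j,i)=d_j$. Let
$\chi_j\ge\alpha_j$ be the time at which this side is connected, or $\infty$
if it never is. We have already noted (S.iii).

For (S.i), suppose $\chi_j<\chi_k$, and let $i'$ be the facility of the near
side of $j$. It opens by time $\chi_j$, while the near side of $k$ is still
free. By Observation~\ref{ob:free} and the triangle inequality,
\[
 \gamma\alpha_k\le d(x_k,i')\le d_k+d_j+c_j .
\]

For (S.ii), we may assume $\alpha_j>0$. At any time $t<\alpha_j$, the near
side of every $k$ with $\chi_k\ge\chi_j$ is free. We claim that
\[
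 \sum_{k:\,\chi_k\ge\chi_j}q_k\bigl(\gamma\min\{t,\alpha_k\}-d_k\bigr)^+
 \le\eta f .
\]
If $i$ is open at time $t$, every term vanishes by
Observation~\ref{ob:free}. If not, the $k$th term is at most the offer to
$i$ from the individuals on edge $k$, and these offers total at most
$\eta f$. Letting $t$ increase to $\alpha_j$ gives (S.ii).
\end{proof}

\subsection{Construction of a sorted star}
\label{sec:sort}

The next lemma is the main step of the paper.

\begin{lemma}
\label{lem:sort}
Among the stars that violate $\Gamma$, take one with the fewest members. Its
members can be numbered $1,\dots,m$, with $m\ge1$, so that
\[
 \chi_1<\dots<\chi_m\qquad\text{and}\qquad\alpha_1<\dots<\alpha_m .
\]
Moreover, $q_j>0$ and $\mu_j>\Gamma d_j$ for every $j$.
\end{lemma}

\begin{proof}
Put $v_j=\mu_j-\Gamma d_j$, so that the violation reads
$\sum_jq_jv_j>\Gamma f$. In particular $m\ge1$. Deleting a member preserves
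(S.i)--(S.iii), so minimality gives $q_j>0$ and $v_j>0$ for all $j$.

Suppose that distinct members $j,k$ have $\chi_j\le\chi_k$ and
$\alpha_j\ge\alpha_k$. Then each coefficient of the linear form $B_k$ is at
most the corresponding coefficient of $B_j$. Consider the homogeneous system
\[
 \sum\nolimits_\ell v_\ell z_\ell=0,\qquad
 B_\ell(z)=B_j(z)\quad\text{for all }\ell\notin\{j,k\}.
\]
It has $m-1$ equations in $m$ unknowns, and hence a solution $z\ne0$.
Changing the sign of $z$ if necessary, assume $B_j(z)\le0$. Since all
$v_\ell$ are positive, $z$ has a negative entry. So for some $\theta>0$, the
vector $q'=q+\theta z$ is nonnegative and has a zero entry. It satisfies
\[
 B_\ell(q')\le B_\ell(q)\le\eta f\quad(\ell\ne k),\qquad
 B_k(q')\le B_j(q')\le\eta f,\qquad
 \sum\nolimits_\ell q'_\ell v_\ell=\sum\nolimits_\ell q_\ell v_\ell .
\]
Constraints (S.i) and (S.iii) do not involve the weights. Replacing $q$ by
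$q'$ and deleting a member of weight zero therefore gives a smaller star
that violates $\Gamma$, a contradiction.

Thus $\chi_j\le\chi_k$ implies $\alpha_j<\alpha_k$ for all distinct $j,k$.
In particular the times are distinct, and numbering the members by time
proves the lemma.
\end{proof}

For this \emph{sorted star}, (S.i) and (S.ii) become
\begin{align}
 \gamma\alpha_k-d_k&\le c_j+d_j && \text{for }j<k,\label{eq:tri}\\
 \sum\nolimits_{k\ge j}q_k(\gamma\alpha_j-d_k)^+&\le\eta f
   && \text{for }j\in[m].\label{eq:offer}
\end{align}

\subsection{Construction of a solution of the quadratic program}
\label{sec:batch}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n$ and let $\Gamma=\Obj{\SFR(n,\gamma,\eta)}$, which we may assume is
finite. Taking $\alpha\equiv d\equiv1/n$, $c\equiv0$, $f=0$ and any $q$
satisfying (SFR.vii) shows that $\Gamma\ge\lambda$.

Suppose the algorithm is not a $\Gamma$-approximation.
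Lemmas~\ref{lem:star} and~\ref{lem:sort} give a sorted star that violates
$\Gamma$. Since $\Gamma d_j<\mu_j\le\lambda\alpha_j$, we have
$d_j\le\alpha_j$ for all $j$. It follows that
\begin{equation}
 \gamma\alpha_k-d_k\le2\alpha_1\qquad\text{for all }k;\label{eq:first}
\end{equation}
this is trivial for $k=1$, and follows from \eqref{eq:tri} with $j=1$
otherwise. By scaling first $(f,q)$ and then $(f,\alpha,c,d)$, we may assume
\begin{equation}
 \sum\nolimits_jq_j=n,\qquad f+\sum\nolimits_jq_jd_j\le1,\qquad
 \sum\nolimits_jq_j\mu_j>\Gamma.\label{eq:norm}
\end{equation}

Lay the members in order along the interval $(0,n]$. That is, put $Q_0=0$
and $Q_j=q_1+\dots+q_j$, and write $j(x)=j$ for $x\in(Q_{j-1},Q_j]$.
Partition $(0,n]$ into the cells
\[
 C(a,b)=\bigl\{x:\ \lceil Q_{j(x)}\rceil=a,\ \lceil x\rceil=b\bigr\},
 \qquad 1\le b\le a\le n .
\]
Let $q(a,b)$ be the length of $C(a,b)$, which is positive unless the cell is
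empty. For a nonempty cell, let $\alpha(a,b)$, $c(a,b)$ and $d(a,b)$ be the
averages of $\alpha_{j(x)}$, $c_{j(x)}$ and $d_{j(x)}$ over the cell. For an
empty cell, set all three equal to $\alpha_{j(b)}$. Keep $f$ unchanged.

This solution has objective value $\sum_jq_j\mu_j>\Gamma$. We reach a
contradiction by checking that it is feasible.

\emph{(SFR.i).} The function $\alpha_{j(x)}$ is nondecreasing, and
$\alpha(a,b)$ lies between its least and greatest values on $(b-1,b]$.

\emph{(SFR.ii).} Let $a<a'$. If $C(a',b')$ is empty, then
$\gamma\alpha(a',b')\le d(a',b')$. If only $C(a,b)$ is empty, average
\eqref{eq:first} over $C(a',b')$ and use $2\alpha_1\le c(a,b)+d(a,b)$. If
neither is empty, then $j(x)<j(y)$ for all $x\in C(a,b)$ and
$y\in C(a',b')$, and we average \eqref{eq:tri} over these pairs.

\emph{(SFR.iii).} Given $a<n$, let $j$ be the first member with $Q_j>a$.
Every $x\le a$ has $j(x)\le j$, so $\alpha(a',b')\le\alpha_j$ whenever
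$b'\le a$. In particular $\alpha(a,a)\le\alpha_j$. The cells with $a'>a$
partition $(Q_{j-1},n]$. By the convexity of $(\cdot)^+$ and
\eqref{eq:offer}, the left side of (SFR.iii) is therefore at most
\[
 \sum_{a'>a,\ b'\le a'}q(a',b')\bigl(\gamma\alpha_j-d(a',b')\bigr)^+
 \le\sum_{k\ge j}q_k(\gamma\alpha_j-d_k)^+\le\eta f .
\]

\emph{(SFR.iv)--(SFR.vii).} The first two follow from
$d_j,c_j\le\alpha_j$, and the third from \eqref{eq:norm}. The last holds
because the cells $C(a,b)$ with $a\ge b$ partition $(b-1,b]$.
\end{proof}

\subsection{A closed-form approximation ratio}
\label{sec:constant}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
Here $\gamma=\lambda=1$ and $\eta=2$, so $\mu_j=\alpha_j$. Suppose the
algorithm is not a $\rho$-approximation. Lemmas~\ref{lem:star}
and~\ref{lem:sort} give a sorted star that violates $\rho$ and has
$\alpha_j>\rho d_j$ for all $j$.

Scale the star so that $\max_j(\alpha_j-d_j)=1$, and let $k$ attain the
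maximum. Then $\alpha_j+d_j\ge1$ for all $j$. For $j<k$ this follows from
\eqref{eq:tri} and (S.iii), and for $j\ge k$ from
$\alpha_j\ge\alpha_k\ge1$. Thus
\begin{equation}
 |\alpha_j-1|\le d_j\qquad\text{for all }j.\label{eq:radius}
\end{equation}
In particular $\alpha_j>\rho d_j\ge\rho(1-\alpha_j)$, so
$\alpha_j>t_0:=\rho/(\rho+1)$. Also, for every $t$, applying
\eqref{eq:offer} to the first member with $\alpha_j\ge t$ (if there is one)
gives
\begin{equation}
 \sum\nolimits_{j:\,\alpha_j\ge t}q_j(t-d_j)\le2f.\label{eq:time}
\end{equation}

We integrate \eqref{eq:time} over $[t_0,1]$ against the derivative of the
increasing function
\[
 W(t)=\rho+1-\sqrt{\frac{\rho^2-1}{2t-1}} .
\]
We have $W(t_0)=0$. The number $\rho$ solves $\rho^2-1=(1+\rho/2)^2$, so
$W(1)=\rho/2\le\rho-1$. Moreover,
\begin{equation}
 \int_{t_0}^{u}(t+u-1)\,W'(t)\,dt=(\rho+1)u-\rho
 \qquad\text{for }u\in[t_0,1],\label{eq:identity}
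\end{equation}
since both sides vanish at $u=t_0$, and the left side has derivative
$(2u-1)W'(u)+W(u)=\rho+1$.

Put $u_j=\min\{\alpha_j,1\}\in[t_0,1]$. By \eqref{eq:radius},
$d_j+u_j-1\ge0$, and so
\begin{align*}
 \int_{t_0}^{u_j}(t-d_j)\,W'(t)\,dt
 &=(\rho+1)u_j-\rho-(d_j+u_j-1)\,W(u_j) && \text{by \eqref{eq:identity}}\\
 &\ge(\rho+1)u_j-\rho-(d_j+u_j-1)(\rho-1)\\
 &=(2u_j-1+d_j)-\rho d_j\\
 &\ge\alpha_j-\rho d_j .
\end{align*}
The last step uses $2u_j-1=\alpha_j-|\alpha_j-1|$ and \eqref{eq:radius}.
Summing with weights $q_j$ and applying \eqref{eq:time}, we obtain
\[
 \sum_jq_j(\alpha_j-\rho d_j)
 \le\int_{t_0}^{1}\sum_{j:\,\alpha_j\ge t}q_j(t-d_j)\,W'(t)\,dt
 \le2f\,W(1)=\rho f .
\]
This contradicts the violation of $\rho$.
\end{proof}

\section{Conclusion and Future Directions}
\label{sec:conclusion}

In a run of the 2-Chance Greedy Algorithm, candidate costs need not increase
with connection times. We showed that they do in a smallest weighted
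counterexample. This gives a short proof of the theorem of \citet{CF-23},
and the exact ratio for $\gamma=1$ and $\eta=2$.

We leave two questions open. The first is to find the exact ratio for the
other values of $\gamma$ and $\eta$. The second is how closely a
polynomial-time algorithm can approach the factor $2$, the hardness bound
that the 2-LFLP inherits from vertex cover.

\appendix

\section{Proof of Proposition~\ref{prop:tight}}
\label{apx:tight}

As in \citet{JMMSV-03} and \citet{CF-23}, we build an instance from a
solution that makes the opening constraints tight. Let $t_0=\rho/(\rho+1)$,
and let $\nu$ be the measure on $[t_0,1]$ with $\nu([t,1])=(2t-1)^{-1/2}$;
it has a unit atom at $1$. Integrating this tail gives
$\int_{[t,1]}(u-t)\,d\nu(u)=1-\sqrt{2t-1}$. Consequently,
\begin{align}
 \int_{[t,1]}(t+u-1)\,d\nu(u)&=1\qquad\text{for }t\in[t_0,1],
   \label{eq:lb1}\\
 \int\bigl(u-\rho(1-u)\bigr)\,d\nu(u)
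   &=(\rho+1)\bigl(1-\sqrt{2t_0-1}\bigr)=\frac\rho2 .\label{eq:lb2}
\end{align}

Take a finite grid in $[t_0,1)$ containing $t_0$, and move the mass of $\nu$
down to the nearest grid point. Multiply the resulting masses by a large
number $M$ and round them down to integers $\tau_u$.

The metric is a tree with center $o$. For each grid point $u$ it has a path
$o,h_u,z_u$, with $d(o,h_u)=1-u$ and $d(h_u,z_u)=u$. There are $\tau_u$
individuals who both live and work at $h_u$. Opening $o$ costs $M/2+1$,
opening any $z_u$ costs nothing, and each $h_u$ is too expensive ever to
open.

All the $z_u$ open at time $0$, so the individuals at $h_u$ are fully
connected by time $u$. Moving mass down and rounding down only reduce the
offers to $o$. By \eqref{eq:lb1}, the total offer to $o$ is thus at most $M$
at every $t\in[t_0,1]$, and it is no larger before $t_0$. Hence $o$ never
opens, and the algorithm pays $\sum_u\tau_uu$. Opening $o$ alone costs
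$M/2+1+\sum_u\tau_u(1-u)$. As $M\to\infty$ and then the grid is refined, the
ratio of these two costs tends to
\[
 \frac{\int u\,d\nu}{\frac12+\int(1-u)\,d\nu},
\]
which equals $\rho$ by \eqref{eq:lb2}. \qed

\end{document}
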